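\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\src}{\mathtt{s}}
\newcommand{\tgt}{\mathtt{t}}
\newcommand{\indeg}{\mathrm{indeg}}
\newcommand{\outdeg}{\mathrm{outdeg}}
\newcommand{\ke}{\kappa^{edge}}
\newcommand{\kv}{\kappa^{vertex}}

\begin{document}

\title[Short Proofs for Directed Line Graphs]{Short Proofs of Levine's
Theorems on Directed Line Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine expressed the weighted spanning tree enumerator of the directed line
graph $\Li G$ in terms of that of $G$. We derive his identity directly from
the definition of a tree, by setting one variable to zero and removing a leaf.
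No determinant or coding algorithm is needed. We also prove his theorem that,
for balanced $k$-regular $G$, the natural surjection between the sandpile
groups of $\Li G$ and $G$ has the $k$-torsion subgroup as its kernel. This
comes from solving one pair of linear equations in two ways.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G=(V,E)$ is a finite directed graph with $V\neq\emptyset$; loops
and parallel edges are permitted. An edge $e$ runs from $\src(e)$ to
$\tgt(e)$. The \emph{directed line graph} $\Li G$ has vertex set $E$, with one
edge from $e$ to $f$ whenever $\tgt(e)=\src(f)$. A \emph{source} is a vertex
of indegree zero.

By a \emph{spanning tree} we always mean an oriented one: a set of edges with
no directed cycle, containing exactly one edge out of each vertex except for
one vertex, the \emph{root}, out of which it contains none. Attach a variable
$x_e$ to each $e\in E$, and put
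\[
 \ke(G)=\sum_{T}\ \prod_{e\in T}x_e, \qquad
 \kv(\Li G)=\sum_{T'}\ \prod_{(e,f)\in T'}x_f,
\]
where $T$ and $T'$ range over the spanning trees of $G$ and $\Li G$
respectively. For $v\in V$ let
\[ d_v=\sum_{\src(e)=v}x_e. \]
Empty products and zeroth powers equal $1$.

This note gives simpler proofs of the two main results of Levine~\cite{Levine}.
The first is a weighted form of a formula of Knuth~\cite{Knuth}.

\begin{theorem}[{\cite[Theorem 1.1]{Levine}}]\label{trees}
If $G$ has no sources, then
\[ \kv(\Li G)=\ke(G)\prod_{v\in V}d_v^{\,\indeg(v)-1}. \]
\end{theorem}

Several proofs are known. Levine's, and those of Sato~\cite{Sato} and of Zhou
and Bu~\cite{ZB}, use the weighted matrix-tree theorem to turn both sides into
determinants, which are then compared. The comparison can be made brief, but
it leaves the combinatorial work to the matrix-tree theorem.
Orlin~\cite{Orlin} proved Knuth's formula combinatorially. Bidkhori and
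Kishore~\cite{BK} proved Theorem~\ref{trees} by a Pr\"ufer-type bijection,
which requires an encoding algorithm, a decoding algorithm, three lemmas on
their behavior, and a check that they are mutually inverse. Xu, Zhang, Ning
and Li~\cite{XZNL} extended the identity to graphs with sources. See~\cite{XX}
for a recent account of this literature, on which our descriptions
of~\cite{Orlin,Sato,XZNL} partly rely.

The proof below is one induction and quotes no theorem. Both sides have degree
$\#E-1$ in $\#E$ variables, so it is enough to compare them when some $x_e$ is
zero. That substitution has the same effect on both sides: it deletes $e$ and
produces a factor $d_{\tgt(e)}$. The degree argument is borrowed from the
inductive proof of Cayley's formula usually attributed to
R\'enyi~\cite{Renyi}; for other uses of it see~\cite{PP,Tessler}. Leaf removal
also drives the bijection of~\cite{BK}, the closest predecessor of our proof.
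What we add is the observation that the degree argument applies to line
graphs, where it makes the algorithms and their verification unnecessary.

The second result concerns the \emph{sandpile group} $K(G,v_*)$ of a strongly
connected graph with base vertex $v_*$, defined in section~\ref{sandpile}.
Call $G$ \emph{Eulerian} if each vertex has equal indegree and outdegree, and
\emph{balanced $k$-regular} if all these degrees equal the positive
integer~$k$. Let $\phi:\Z^E\to\Z^V$ be the linear map with $\phi(e)=\tgt(e)$.

\begin{theorem}[{\cite[Theorem 1.2]{Levine}}]\label{groups}
Suppose that $G$ is strongly connected and Eulerian. Let $e_*\in E$ and
$v_*=\tgt(e_*)$. Then $\phi$ induces a surjective homomorphism
\[ \bar\phi:K(\Li G,e_*)\to K(G,v_*). \]
If $G$ is balanced $k$-regular, then
\[ \ker\bar\phi=\{g\in K(\Li G,e_*) \mid kg=0\}. \]
\end{theorem}

The substance here is the description of the kernel. Levine obtains it by
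constructing a homomorphism in the opposite direction and proving it injective
through a computation with coefficients. Perkinson, Salter and Xu~\cite{PSX}
adapt that computation to a non-Eulerian analogue. We need neither the second
homomorphism nor the computation: lying in the kernel and being killed by $k$
both amount to the solvability of the same two linear equations.

Section~\ref{spanning} proves Theorem~\ref{trees} and deduces its version with
a prescribed root. Section~\ref{sandpile}, which can be read independently,
proves Theorem~\ref{groups}. Section~\ref{concluding} comments on the scope of
the two arguments.

\section{Spanning Trees}\label{spanning}

Write $H-u$ for the result of deleting from a directed graph $H$ a vertex $u$
and all edges incident to it. We need one fact about trees.

\begin{lemma}\label{leaf}
Let $u$ be a vertex of a directed graph $H$ with at least two vertices. The
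spanning trees of $H$ having no edge into $u$ are exactly the sets
$T\cup\{f\}$, where $T$ is a spanning tree of $H-u$ and $f$ is a non-loop edge
out of $u$.
\end{lemma}

\begin{proof}
In a spanning tree every vertex has a path to the root, so some edge enters
the root. Thus if no edge enters $u$, then $u$ is not the root, and removing
its outgoing edge leaves a spanning tree of $H-u$. Conversely, $T\cup\{f\}$
has no cycle through $u$, since none of its edges enters $u$.
\end{proof}

Deleting an edge may create a source, so for the induction we state the
identity in a form that permits sources (compare~\cite{XZNL}). Let
$V^+=\tgt(E)$ be the set of vertices that are not sources, and let $G^+$ be
the subgraph induced on $V^+$. Its edges are all the edges of $G$ that leave a
vertex of $V^+$. When $G$ has no sources, $G^+=G$ and the next statement is
Theorem~\ref{trees}.

\begin{theorem}\label{general}
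If $G$ has at least one edge, then
\begin{equation}\label{identity}
 \kv(\Li G)=\ke(G^+)\prod_{w\in V^+}d_w^{\,\indeg(w)-1},
\end{equation}
where indegrees are taken in $G$.
\end{theorem}

\begin{proof}
Denote the right side by $R(G)$, and induct on $\#E$. If $\#E=1$, then $\Li G$
and $G^+$ each have one vertex, and both sides equal $1$.

Let $\#E\geq2$. Every monomial on the left has degree $\#E-1$, and every
monomial on the right has degree $(\#V^+-1)+(\#E-\#V^+)=\#E-1$. Each monomial
therefore omits some variable $x_e$, and its coefficient is unchanged by
setting $x_e=0$. So it suffices to prove \eqref{identity} at $x_e=0$, for
each $e\in E$.

Fix $e$, and put $v=\tgt(e)$, $G'=(V,E-\{e\})$ and $d=d_v|_{x_e=0}$. By the
inductive hypothesis for $G'$, it is enough to show that
\begin{equation}\label{recursion}
 \kv(\Li G)\big|_{x_e=0}=d\cdot\kv(\Li G'), \qquad
 R(G)\big|_{x_e=0}=d\cdot R(G').
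\end{equation}

The trees of $\Li G$ that survive the substitution are those with no edge into
the vertex $e$. The non-loop edges of $\Li G$ out of $e$ have total weight
$d$, and $\Li G-e=\Li G'$. Lemma~\ref{leaf} now gives the first equation.

For the second, note that the substitution turns each $d_w$ into the
corresponding sum for $G'$, and that only $v$ changes indegree on passing
to~$G'$.

If $\indeg(v)\geq2$, then $G'$ has the same sources as $G$, so $\ke(G^+)$
becomes $\ke(G'^+)$. The exponent at $v$ is one larger in $R(G)$ than in
$R(G')$, and this supplies the factor $d$.

If $\indeg(v)=1$, then $G'^+=G^+-v$, which is nonempty because $\#E\geq2$. The
exponent at $v$ in $R(G)$ is zero, so the product in $R(G)$ becomes the
product in $R(G')$. As $e$ is the only edge into $v$, the surviving trees of
$G^+$ are those with no edge into $v$, and the non-loop edges out of $v$ have
total weight $d$. By Lemma~\ref{leaf}, $\ke(G^+)$ becomes $d\cdot\ke(G'^+)$.
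This proves \eqref{recursion}.
\end{proof}

Levine's formula for trees with a prescribed root, which receives a second
determinant argument in~\cite{Levine}, is a special case of
Theorem~\ref{trees}. Write $\ke(G,w)$ and $\kv(\Li G,e)$ for the enumerators
restricted to trees rooted at $w$ and at $e$.

\begin{corollary}[{\cite[Theorem 2.3]{Levine}}]\label{rooted}
Suppose that $G$ has no sources, and let $e_*$ be an edge from $w_*$ to $v_*$
with $\indeg(v_*)\geq2$. Then
\[
 \kv(\Li G,e_*)=x_{e_*}\,\ke(G,w_*)\,d_{v_*}^{\,\indeg(v_*)-2}
 \prod_{v\neq v_*}d_v^{\,\indeg(v)-1}.
\]
\end{corollary}

\begin{proof}
Form $H$ from $G$ by adding a vertex $u$ and making it the target of $e_*$.
Then $\Li H$ is $\Li G$ with the edges out of $e_*$ removed, so
$\kv(\Li H)=\kv(\Li G,e_*)$. A spanning tree of $H$ must be rooted at $u$, and
consists of $e_*$ together with a spanning tree of $G$ rooted at $w_*$. Hence
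$\ke(H)=x_{e_*}\ke(G,w_*)$. Finally, $u$ has indegree $1$, the indegree of
$v_*$ has dropped by $1$, and the other indegrees and the sums $d_v$ for
$v\in V$ are unchanged. So $H$ has no sources, and Theorem~\ref{trees} for $H$
is the stated formula.
\end{proof}

\section{Sandpile Groups}\label{sandpile}

Regard $\Z^V$ and $\Z^E$ as the groups of integer combinations of vertices and
of edges. The \emph{Laplacians} of $G$ and $\Li G$ are the linear maps
\[
 \Delta v=\sum_{\src(f)=v}(\tgt(f)-v), \qquad
 \Delta^{\Li}e=\sum_{\src(f)=\tgt(e)}(f-e).
\]
Given $v_*\in V$ and $e_*\in E$, let $L_V$ be the subgroup generated by $v_*$
and the $\Delta v$ with $v\neq v_*$, and let $L_E$ be the subgroup generated
by $e_*$ and the $\Delta^{\Li}e$ with $e\neq e_*$. The sandpile groups are
\[ K(G,v_*)=\Z^V/L_V, \qquad K(\Li G,e_*)=\Z^E/L_E. \]

As in~\cite{Levine}, let $\psi(v)=\sum_{\src(e)=v}e$. If every outdegree of
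$G$ equals $k$, the definitions read
\[ \Delta=\phi\psi-k, \qquad \Delta^{\Li}=\psi\phi-k. \]
We extend all of these maps to rational coefficients.

\begin{lemma}\label{elimination}
Suppose that every vertex of $G$ has outdegree $k\geq1$. For $a\in\Z^E$,
\[ \phi a\in\Delta\Z^V \quad\Longleftrightarrow\quad
   ka\in\Delta^{\Li}\Z^E. \]
\end{lemma}

\begin{proof}
Consider the equations
\begin{equation}\label{system}
 \psi z=a+b, \qquad \phi b=kz
\end{equation}
in unknowns $z\in\Q^V$ and $b\in\Q^E$. The coefficients of $\psi z$ are those
of $z$, each repeated $k$ times. So in any solution, $z$ is integral if and
only if $b$ is. Substituting $b=\psi z-a$ reduces \eqref{system} to
$\Delta z=\phi a$. Substituting instead $z=\phi b/k$ reduces it to
$\Delta^{\Li}b=ka$. Thus each of the two conditions holds exactly when
\eqref{system} has an integral solution.
\end{proof}

Eliminating either block of unknowns is a familiar device. It is how one sees
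that $1-AB$ and $1-BA$ have isomorphic cokernels, and it appears in~\cite{ZB}
as a comparison of two Schur complements. The point of
Lemma~\ref{elimination} is that the division by $k$ loses no integrality.

\begin{proof}[Proof of Theorem~\ref{groups}]
The first assertion is the direct check made in~\cite{Levine}. Since $G$ is
Eulerian,
\[ \sum_{v\in V}\Delta v=\sum_{v\in V}(\indeg(v)-\outdeg(v))\,v=0, \]
and so $L_V=\Z v_*+\Delta\Z^V$. From $\phi e_*=v_*$ and
$\phi\Delta^{\Li}e=\Delta\tgt(e)$ we get $\phi(L_E)\subset L_V$, so $\bar\phi$
is well defined. It is onto because every vertex is the target of an edge.

Now let $G$ be balanced $k$-regular. Then so is $\Li G$, and in the same way
$L_E=\Z e_*+\Delta^{\Li}\Z^E$. Given $g\in K(\Li G,e_*)$, we can subtract a
multiple of $e_*$ from any representative to obtain a representative $a$ whose
coefficients sum to zero. The vectors $\phi a$ and $ka$ also have coefficient
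sum zero, as does everything in the image of either Laplacian. Hence $v_*$
occurs with multiplier zero in any expression of $\phi a$ as an element of
$\Z v_*+\Delta\Z^V$, and likewise for $e_*$ and $ka$. By
Lemma~\ref{elimination},
\[
 \bar\phi(g)=0 \iff \phi a\in\Delta\Z^V
 \iff ka\in\Delta^{\Li}\Z^E \iff kg=0. \qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{concluding}

For balanced $k$-regular $G$, Theorem~\ref{groups} says that $\bar\phi$ and
multiplication by $k$ have the same kernel. Their images are therefore
isomorphic:
\[ K(G,v_*)\simeq k\,K(\Li G,e_*). \]
In~\cite{Levine} this isomorphism is proved first and the kernel is deduced
from it. Together with Theorem~\ref{trees}, it is what the computation there
of the sandpile groups of de~Bruijn and Kautz graphs requires about line
graphs, so those applications carry over unchanged.

The proof of Theorem~\ref{trees} is not bijective, and applications that need
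an explicit correspondence between trees still call for~\cite{BK}. It would be
interesting to know whether the degree argument also shortens the proofs of
the spanning tree formulas for undirected line graphs, such as that of Dong
and Yan~\cite{DY}.

\end{document}
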